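\documentclass[11pt]{article}
\usepackage[a4paper, total={6.3in, 9.7in}]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\Large\bf Optimal convergence rates for Lebesgue style Monte Carlo\\ with learned isocontours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unbiased Monte Carlo estimators from learned isocontours and bound their error in terms of the total number $N$ of evaluations of the integrand, training included. For every bounded integrand, they asymptotically match or improve on the best stratification that a given network can express. If each isocontour can be drawn by a classifier of VC dimension $v$, the error is at most $3\sqrt v/N$, in any dimension and without smoothness, whereas a fixed number of strata gives $N^{-1/2}$. We then find the optimal worst-case rate for every family of isocontours. It is $N^{-1/2}$, $N^{-1}$ or $N^{-3/2}$, unless the integral can be obtained exactly. For peaks with convex isocontours, an estimator based on linear programming attains the optimal rate $N^{-1/2-2/(d+1)}$ in $d$ dimensions. It also yields exact unweighted events with a vanishing number of evaluations per event. All results are analytical.
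\end{abstract}

\section{Introduction}
\label{sec:intro}

Predictions for collider experiments require phase space integrals of amplitudes that can be very slow to compute. The cost of such an integral is then set by the number $N$ of calls to the amplitude, and the usual Monte Carlo error, of order $N^{-1/2}$, makes each further digit a hundred times more expensive.

Machine learning has been used to lower this cost through control variates~\cite{Muller,Heimel}, surrogate unweighting~\cite{Danziger} and learned strata. In LeStrat-Net, Ban, Park and Ramos~\cite{Ban} train a classifier on isocontours of the integrand, use its predictions as strata, and measure their volumes with the classifier alone. They give the variance in each region and test the method numerically. Later work builds strata from neural active manifolds~\cite{Geraci}, level sets of a surrogate~\cite{Krondorfer} and neural stratification factors~\cite{Arandjelovic}. These analyses concern given strata or the existence of good ones, and do not bound the evaluations needed to learn them.

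Rates faster than $N^{-1/2}$ are known for smooth~\cite{Bakhvalov,Leluc}, monotone~\cite{Novak,Papageorgiou} and convex~\cite{Katscher} integrands, and for strata given by decision trees~\cite{Chopin}. The closest general result is that of Belomestny, Iosipoi, Paris and Zhivotovskiy~\cite{Belomestny} on learned control variates. It gives nearly $N^{-1}$ when the whole integrand belongs to a parametric family. If only its isocontours do, the family of integrands is infinite dimensional and their bound gives at best $N^{-5/6}$, as explained in Sec.~\ref{sec:represent}.

In this work we determine how fast integration with learned isocontours can converge. We first give a version of the method that is asymptotically at least as accurate as LeStrat-Net with ideal weights, ideal allocation and free training. When the network can represent the isocontours, we improve the rate to $N^{-1}$ and prove that no algorithm does better. We then identify exactly which families of isocontours allow $N^{-3/2}$, the rate found by Novak for monotone functions of one variable~\cite{Novak}. Last, we find the optimal rate for peaks with convex isocontours. To our knowledge these results are new. The tools that we borrow are credited where they are used.

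Section~\ref{sec:MC} fixes the setting and the estimator. In Sec.~\ref{sec:contours} we relate its variance to individual isocontours. Section~\ref{sec:NN} accounts for training and proves the lower bounds. Convex isocontours are treated in Sec.~\ref{sec:convex} and event generation in Sec.~\ref{sec:events}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Monte Carlo integration}
\label{sec:MC}

Let $\mu$ be the volume on the domain $\Phi$, normalized to one. Until Sec.~\ref{sec:convex} it may be any probability measure. We assume that bounds on the integrand are known, so that after a shift and a rescaling $0\le f\le1$. Then
\begin{equation}
I=\int_\Phi f\,d\mu=\int_0^1\mu(A_t)\,dt\,,\qquad A_t=\{x\mid f(x)>t\}\,.
\end{equation}
The error of an estimate $\hat I$ is $\delta=[\E(\hat I-I)^2]^{1/2}$, where the expectation includes the training sample. The cost $N$ counts every evaluation of $f$ and nothing else. This is the regime of expensive integrands for which LeStrat-Net was designed. As usual, the suprema and unions over families of sets that appear below are assumed measurable.

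\subsection{Variance floor of stratified sampling}

Take $J$ regions with volumes $V_j$, and let $\sigma_j$ be the standard deviation of $f$ in region $j$. With $N_j$ points in that region and $\sum_jN_j\le N$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:floor}
\delta^2_{\rm strat}\ge\sum_j\frac{V_j^2\sigma_j^2}{N_j}\ge\frac{S^2}{N}\,,\qquad S=\sum_jV_j\sigma_j\,.
\end{equation}
The first inequality is an equality if the volumes are known. Estimating them from independent points adds variance.

Suppose the values of $f$ have a probability density bounded by $\rho$. Inside region $j$ their density is at most $\rho/V_j$. Under such a bound the uniform distribution has the least variance, so $\sigma_j\ge V_j/(\sqrt{12}\rho)$ and
\begin{equation}
\label{eq:floor2}
\delta_{\rm strat}\ge\frac{1}{\sqrt{12}\,\rho J\sqrt N}\,.
\end{equation}
With a fixed number of regions the rate is therefore $N^{-1/2}$, even for a perfect classifier.

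\subsection{Sampling the difference from a prediction}

We use the standard combination of a control variate and importance sampling~\cite{Owen}. Suppose that training on $n$ points has produced a prediction $g$ and a weight $w\ge0$, with $f=g$ wherever $w=0$. Let $Z=\int w\,d\mu$. Draw $m=N-n$ points $x_i$ with density $w/Z$, for instance by rejection, and independently $M$ points $y_j$ from $\mu$. Set
\begin{equation}
\label{eq:estimator}
\bar r=\frac1m\sum_{i=1}^m\frac{f(x_i)-g(x_i)}{w(x_i)}\,,\qquad
\hat I=\frac1M\sum_{j=1}^M\left[g(y_j)+w(y_j)\,\bar r\right],
\end{equation}
with $\bar r=0$ if $Z=0$. The points $y_j$ play the role of the volume estimate of Ref.~\cite{Ban} and need no evaluation of $f$.

For a fixed outcome of training, $Z\,\E\bar r=\int(f-g)\,d\mu$, so $\hat I$ is unbiased. Conditioning on $\bar r$ shows that its variance is
\begin{equation}
Z^2\,{\rm Var}(\bar r)+\frac1M\,\E\,{\rm Var}_y\left[g(y)+w(y)\bar r\right].
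\end{equation}
In all our uses $g$, $w$ and $(f-g)/w$ are bounded, so the second term is $O(1/M)$ and can be made negligible at no cost in $N$. We take $M\to\infty$ from now on. Averaging the first term over training gives
\begin{equation}
\label{eq:basic}
\delta^2\le\frac1m\,\E\left[Z\int\frac{(f-g)^2}{w}\,d\mu\right],
\end{equation}
where $0/0$ is read as $0$.

\section{Monte Carlo based on individual isocontours}
\label{sec:contours}

\subsection{From misclassification to variance}

Take $K$ levels $t_k=(k-\tfrac12)/K$. Let $C_k$ be the set of points that the classifier places above level $k$, and define
\begin{equation}
\label{eq:g}
g=\frac1K\sum_{k=1}^K\one_{C_k}\,,\qquad f_K=\frac1K\sum_{k=1}^K\one_{A_{t_k}}\,.
\end{equation}
Here $Kg$ is the multilabel region index of Ref.~\cite{Ban}, and $|f-f_K|\le1/(2K)$. The sets $C_k$ need not be nested.

Suppose $x$ lies in exactly $j$ of them. Since $\sum_{k\le j}t_k=j^2/(2K)$ and the levels increase,
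\begin{equation}
(f-g)^2=f^2+\frac2K\sum_{k\le j}(t_k-f)\le f^2+\frac2K\sum_{k:\,x\in C_k}(t_k-f)\,.
\end{equation}
Equality holds if $C_1\supset\dots\supset C_K$, and in particular for $f_K$. Subtracting the identity for $f_K$, and writing $\triangle$ for the symmetric difference, we obtain
\begin{equation}
\label{eq:pointwise}
(f-g)^2\le\frac1K\sum_k\ell_k\,,\qquad
\ell_k=(f-f_K)^2+2\,|f-t_k|\,\one_{C_k\triangle A_{t_k}}\,,
\end{equation}
again with equality for nested sets. Note that $0\le\ell_k\le2$, because $|f-t_k|\le1-1/(2K)$.

Decompositions of this kind are known in ordinal regression and forecasting~\cite{LiLin,Ehm}. For us the useful feature is that the right side is an average over levels. All levels can share one training sample, so adding levels will cost no further evaluations.

\subsection{Bracketing the integrand}
\label{sec:bracket}

Training data may also determine functions $L\le f\le U$. In that case we take $g=(U+L)/2$ and $w=U-L$. Since $|f-g|\le w/2$, Eq.~\eqref{eq:basic} becomes
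\begin{equation}
\label{eq:bracket}
\delta\le\frac{(\E\,G^2)^{1/2}}{2\sqrt m}\,,\qquad G=\int(U-L)\,d\mu\,.
\end{equation}
Brackets rest on assumptions about the isocontours. As a safeguard one can use $w=U-L+G$, or $w=1$ if $G=0$. The estimate is then unbiased even if the brackets are wrong. If they are right, the bound grows only by a factor $\sqrt2$.

\section{Neural networks for learning the isocontours}
\label{sec:NN}

Let $\C$ be the family of sets that one output of the classifier can draw. Each level may use its own parameters. We write
\begin{equation}
\F(\C)=\left\{h:\Phi\to[0,1]\;\middle|\;\{h>t\}\in\C\ \text{ for all }0\le t<1\right\}.
\end{equation}
Members of $\F(\C)$ may be discontinuous, and the shape of their isocontours may change from one level to the next.

The VC dimension of $\C$ is the largest number of points on which its sets produce all possible labelings. If it is at most $v$, Sauer's lemma allows at most $(eN/v)^v$ labelings of $N\ge v$ points~\cite{Sauer}. For networks of fixed depth with $W$ weights and piecewise linear activations, $v=O(W\log W)$~\cite{Bartlett}.

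\subsection{Training and its cost}
\label{sec:training}

In this subsection and the next, $f$ is arbitrary. To learn the allocation of points as well, we take a family $\Q$ of bounded probability densities with respect to $\mu$. The choice $\Q=\{1\}$ is allowed. Let $v\ge1$ bound the VC dimensions of both $\C$ and the sets $\{(x,z)\mid q(x)<z\}$ with $q\in\Q$. Fix $N\ge v$, $K\ge\sqrt N$ and $0<\epsilon\le1/4$, with $n=\epsilon N$ an integer. The procedure has three steps:
\begin{enumerate}
\item Evaluate $f$ at $n$ independent points $x_i$ drawn from $\mu$.
\item Choose $C_1,\dots,C_K\in\C$ and $q\in\Q$ by training on the loss
\begin{equation}
\label{eq:loss}
\mathcal L_n=\frac1{nK}\sum_{i=1}^n\sum_{k=1}^K\frac{\ell_k(x_i)}{q_\epsilon(x_i)}\,,\qquad q_\epsilon=(1-\epsilon)q+\epsilon\,.
\end{equation}
\item Apply Eq.~\eqref{eq:estimator} with $g$ from Eq.~\eqref{eq:g} and $w=q_\epsilon$.
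\end{enumerate}

By Eqs.~\eqref{eq:basic} and~\eqref{eq:pointwise}, $m\delta^2\le\E\mathcal L$, where $\mathcal L=K^{-1}\sum_k\int\ell_k/q_\epsilon\,d\mu$. We compare $\mathcal L$ with $\mathcal L_n$ one level at a time, an idea familiar from empirical processes~\cite{Baraud}, using symmetrization with an offset~\cite{Liang}.

Fix $k$ and attach to each $x_i$ an independent uniform number $u_i\in(0,1)$. To each pair $(C_k,q)$ associate the set
\begin{equation}
\Gamma=\left\{(x,u)\;\middle|\;u<\frac\epsilon2\,\frac{\ell_k(x)}{q_\epsilon(x)}\right\}.
\end{equation}
As $\ell_k/q_\epsilon\le2/\epsilon$, the average of $(2/\epsilon)\one_\Gamma$ over $u$ equals $\ell_k/q_\epsilon$. Let $a_i=\one_\Gamma(x_i,u_i)$, and let $a_i'$ be the same quantity for an independent copy of the sample. Jensen's inequality gives
\begin{equation}
\label{eq:ghost}
\E\sup_{C_k,q}\left[\int\frac{\ell_k}{q_\epsilon}\,d\mu-\frac{1+\epsilon}n\sum_i\frac{\ell_k(x_i)}{q_\epsilon(x_i)}\right]
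\le\frac2{\epsilon n}\,\E\sup_\Gamma\sum_i\left[a_i'-(1+\epsilon)a_i\right].
\end{equation}
Exchanging the $i$th points of the two samples leaves their joint distribution unchanged. With independent random signs $\tau_i$, the last sum can therefore be replaced by
\begin{equation}
Y_\Gamma=\sum_i\left[\left(1+\frac\epsilon2\right)\tau_i(a_i'-a_i)-\frac\epsilon2(a_i'+a_i)\right].
\end{equation}

Now hold the $2n\le N$ points fixed. The labels that $C_k$ gives to them determine $\ell_k$ there, after which membership in $\Gamma$ is a comparison of $q$ with fixed numbers. Hence there are at most $(eN/v)^{2v}$ different variables $Y_\Gamma$. Put $\theta=\epsilon/(1+\epsilon/2)^2$. From $\cosh z\le e^{z^2/2}$ and $(a_i'-a_i)^2\le a_i'+a_i$ we get $\E_\tau e^{\theta Y_\Gamma}\le1$, and so
\begin{equation}
\E_\tau\max_\Gamma Y_\Gamma\le\frac1\theta\log\sum_\Gamma\E_\tau e^{\theta Y_\Gamma}\le\frac{2v}\theta\log\frac{eN}v\,.
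\end{equation}
We insert this in Eq.~\eqref{eq:ghost} and average over $k$ to obtain
\begin{equation}
\label{eq:anytraining}
\delta^2\le\frac{1}{(1-\epsilon)N}\left[(1+\epsilon)\,\E\mathcal L_n+\frac{(2+\epsilon)^2\,v\log(eN/v)}{\epsilon^3N}\right].
\end{equation}
This holds for any optimizer, including one that stops in a local minimum. The number of levels does not appear in the second term.

\subsection{Comparison with the best stratification}

Suppose next that training minimizes $\mathcal L_n$, or comes sufficiently close to its infimum. Define
\begin{equation}
\sigma_*^2=\inf_{h\in\F(\C),\ q\in\Q}\int\frac{(f-h)^2}{q}\,d\mu\,.
\end{equation}
For fixed $h\in\F(\C)$, the sets $C_k=\{h>t_k\}$ are nested and give $g=h_K$. By the equality case of Eq.~\eqref{eq:pointwise}, their expected loss is $\int(f-h_K)^2/q_\epsilon\,d\mu$. We have $|h-h_K|\le1/(2\sqrt N)$, $q_\epsilon\ge(1-\epsilon)q$ and $q_\epsilon\ge\epsilon$. The triangle inequality then bounds the minimal loss by
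\begin{equation}
(\E\mathcal L_n)^{1/2}\le\frac{\sigma_*}{\sqrt{1-\epsilon}}+\frac1{2\sqrt{\epsilon N}}\,.
\end{equation}
Taking the square root of Eq.~\eqref{eq:anytraining} term by term leaves three contributions. For $\epsilon\le1/4$, the coefficient of $\sigma_*/\sqrt N$ is $\sqrt{1+\epsilon}/(1-\epsilon)\le1+2\epsilon$. The other two are at most $0.17$ and $2.6$ times $\sqrt{v\log(eN/v)}/(\epsilon^{3/2}N)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For every $f:\Phi\to[0,1]$, the procedure of Sec.~\ref{sec:training} is unbiased. If it minimizes its loss, then}
\begin{equation}
\label{eq:oracle}
\delta\le(1+2\epsilon)\frac{\sigma_*}{\sqrt N}+\frac{3\sqrt{v\log(eN/v)}}{\epsilon^{3/2}N}\,.
\end{equation}

To compare with LeStrat-Net, fix one of its multilabel architectures, with $W$ weights and $J$ regions. As the weights vary, let $\C$ consist of all unions of predicted regions, and $\Q$ of all densities that are constant on each region. Both are computed by appending a bounded number of layers with $O(J)$ weights, so $v=O(W\log W)$.

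For any weights, let $h$ equal the mean of $f$ on each region, and let $q=\sigma_j/S$ on region $j$ (or $q=1$ if $S=0$). Then $\int(f-h)^2/q\,d\mu=S^2$. Consequently $\sigma_*\le S_{\min}$, the infimum of $S$ over all weights. Taking $\epsilon$ of order $(v\log N/N)^{1/5}$ in Eq.~\eqref{eq:oracle} gives
\begin{equation}
\delta\le\frac{S_{\min}+o(1)}{\sqrt N}\,.
\end{equation}
By Eq.~\eqref{eq:floor}, no training of that architecture can bring LeStrat-Net below $S_{\min}/\sqrt N$, even if its training points are not counted.

\subsection{Isocontours that the network can represent}
\label{sec:represent}

If $f\in\F(\C)$, then $\sigma_*=0$. With $\epsilon=1/4$, Eq.~\eqref{eq:oracle} reads $\delta\le24\sqrt{v\log(eN/v)}/N$.

The logarithm can be removed by changing the training rule. The one-inclusion rule of Haussler, Littlestone and Warmuth~\cite{HLW} takes $n$ independent points labeled by a set of $\C$ and misclassifies a new point with probability at most $v/(n+1)$. We apply it at each level to the same sample and call its predictions $C_k$. Since $|g-f_K|\le1$,
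\begin{equation}
\E\int(g-f_K)^2d\mu\le\frac1K\sum_k\E\,\mu(C_k\triangle A_{t_k})\le\frac v{n+1}\,.
\end{equation}
With $w=1$, $n=\lfloor N/2\rfloor$ and $K\ge\sqrt N$, Eq.~\eqref{eq:basic} gives $\delta\le\sqrt{2/N}\,\big[\sqrt{2v/N}+1/(2\sqrt N)\big]$.

\medskip\noindent\textbf{Result 2.} \emph{If $\C$ has VC dimension $v\ge1$, there is an estimator that is unbiased for every $f$ and satisfies}
\begin{equation}
\label{eq:vc}
\delta\le\frac{3\sqrt v}{N}\qquad\text{\emph{for all }} f\in\F(\C)\,.
\end{equation}

An error $\delta$ thus costs $O(\sqrt v/\delta)$ evaluations, against the order $\delta^{-2}$ imposed by Eq.~\eqref{eq:floor2}. The result covers every monotone function of a network output. It also covers the two-cone test function of Ref.~\cite{Ban}, with $\C$ the unions of two balls.

We can now compare with Ref.~\cite{Belomestny}. For a class whose metric entropy at scale $\eta$ is of order $\eta^{-\alpha}$ with $\alpha<2$, that work bounds the excess variance by $O(n^{-2/(2+\alpha)})$. If $\F(\C)$ contains one function with continuously distributed values, it contains all its increasing reparametrizations, and these already force $\alpha\ge1$. The resulting error bound is at best $N^{-5/6}$. Treating each level separately avoids this loss.

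\subsection{Sampling where the classifiers disagree}

For some families one can also tell where the remaining mistakes are. Let $f\in\F(\C)$ and draw $n$ training points from $\mu$. Among the sets of $\C$ that label these points as $A_t$ does, let $A_t^-$ be the intersection and $A_t^+$ the union. Then $A_t^-\subset A_t\subset A_t^+$, so that
\begin{equation}
L=\int_0^1\one_{A_t^-}\,dt\ \le\ f\ \le\ \int_0^1\one_{A_t^+}\,dt=U\,,\qquad G=\int_0^1\mu(D_t)\,dt\,.
\end{equation}
Here $D_t=A_t^+\setminus A_t^-$ is the disagreement region of active learning~\cite{CAL}.

Its size is known to be governed by the \emph{star number} $s$~\cite{HannekeYang,Hanneke16}. This is the largest number of points $x_1,\dots,x_s$ for which there are $C_0,\dots,C_s\in\C$ such that, on these points, $C_i$ differs from $C_0$ exactly at $x_i$. For example, if $\Phi$ is divided into $p$ channels and in each of them the sets are thresholds on one known function, then $s\le2p$.

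We need the second moment of $\mu(D_t)$. For a list $X$ of points labeled by $A_t$, let $T(X)$ be a minimal sublist that leaves the same consistent sets. By minimality, for each point of $T(X)$ some set of $\C$ mislabels that point and no other point of $T(X)$. Hence $|T(X)|\le s$, as observed in Ref.~\cite{HannekeYang}.

Let $X$ consist of $n+2$ independent points. Call a pair \emph{open} if the other $n$ points determine neither of its labels. An open pair must contain a point $x$ of $T(X)$. Its other point must lie in $T(X\setminus x)$, since otherwise that label would be determined. There are thus at most $s^2$ open pairs. Each pair is open with probability $\E\,\mu(D_t)^2$, so this expectation is at most $s^2/\binom{n+2}2$. Minkowski's inequality for the integral over $t$ gives
\begin{equation}
\label{eq:gapstar}
(\E\,G^2)^{1/2}\le\frac{\sqrt2\,s}{n+1}\,.
\end{equation}
With $n=\lfloor2N/3\rfloor$, Eq.~\eqref{eq:bracket} yields
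\begin{equation}
\label{eq:star}
\delta\le2s\,N^{-3/2}\,.
\end{equation}

\subsection{Limits on any integration method}
\label{sec:lower}

We now allow any algorithm that uses at most $N$ values of $f$. It may be adaptive, randomized and biased. Following Bakhvalov~\cite{Bakhvalov}, we draw $f$ at random. The worst-case $\delta^2$ is then at least the expected variance of $I$ conditional on the observations. Two constructions suffice.

\textbf{Switches.} Take $2N$ disjoint cells. In each, an independent fair coin decides whether $f$ is modified there, in a way that changes $I$ by at least $\gamma$. At least $N$ coins remain unobserved, and they are still independent and fair. Therefore
\begin{equation}
\label{eq:switch}
\delta\ge\gamma\sqrt N/2\,.
\end{equation}

\textbf{Needles.} Take $p\le N$ blocks of $b=\lceil4N/p\rceil$ cells, each cell of volume $1/(pb)\ge1/(5N)$. Independently and with probability $1/2$, each block has a needle in a uniformly chosen cell. Let $f$ be $1$ on the needles and $0$ elsewhere.

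After $j$ empty cells of a block have been seen, a further cell holds a needle with probability $1/(2b-j)\le1/b$. On average, at most $N/b\le p/4$ needles are therefore found. Also, at most $2N/b\le p/2$ blocks have more than $b/2$ cells inspected. This leaves on average at least $p/4$ blocks with no needle found and $j\le b/2$. Each of them holds a needle with conditional probability $(b-j)/(2b-j)\in[1/3,1/2]$, and the blocks are conditionally independent. Hence
\begin{equation}
\label{eq:needle}
\delta^2\ge\frac p4\cdot\frac29\cdot\frac1{25N^2}=\frac p{450N^2}\,.
\end{equation}

On the unit cube with uniform measure, take the cells to be slabs in one coordinate. Unions of at most $p$ such slabs have VC dimension $v=2p$, so $\delta\ge\sqrt v/(30N)$. Equation~\eqref{eq:vc} is thus optimal in both $v$ and $N$, up to a numerical factor. A hidden layer of $3p$ ReLU nodes can draw these unions, with three nodes per slab. In particular, \emph{$N^{-1}$ is the exact optimal rate on $\F(\C)$ for every fixed fully connected ReLU network with at least three nodes in its first hidden layer.}

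For a general family, let $\delta_N(\C)$ be the smallest worst-case error on $\F(\C)$ that an algorithm knowing $\C$ and $\mu$ can achieve. We maximize it over subdomains of $\Phi$, to which $\C$ is restricted, and over measures $\mu$ on them. Since $v\le s$, there are four cases.
\begin{itemize}
\item If $v=\infty$, take $2N$ equally weighted points that admit all labelings, and let $f$ be $0$ or $1$ on each. Equation~\eqref{eq:switch} gives $\delta\ge1/(4\sqrt N)$. Plain Monte Carlo achieves $1/(2\sqrt N)$.

\item If $v<\infty$ and $s=\infty$, take a star of $8N$ points and keep $4N$ of them that $C_0$ labels alike. This gives the needle construction with $p=1$, for $f$ or for $1-f$. The matching upper bound is Eq.~\eqref{eq:vc}.

\item If $s<\infty$ and $\C$ is infinite, then $\C$ contains arbitrarily long chains of thresholds. This is known~\cite{Hanneke24}, and the proof is short. Choose a point $x_1$ on which the sets disagree. Keep an infinite subfamily with a common label $y_1$ there, and set aside a set $C_1$ with the other label. Repeat within the subfamily. Then $C_j$ has label $y_i$ at $x_i$ for $i<j$, and label $1-y_j$ at $x_j$. By Ramsey's theorem we may pass to a subsequence in which all $y_i$ equal $y$, and the label of $C_j$ at $x_i$ is the same for all $i>j$. If that label were $y$, we would have $s=\infty$. So it is $1-y$, and the $C_j$ are thresholds on the sequence.

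Keep $2N$ of these points, with equal weights, and reverse their order if $y=1$. Every nondecreasing function on them belongs to $\F(\C)$. This includes $f(x_i)=(i-1+\xi_i)/(2N)$ with coins $\xi_i\in\{0,1\}$. Equation~\eqref{eq:switch} applies with $\gamma=1/(2N)^2$ and matches Eq.~\eqref{eq:star}.

\item If $\C$ is finite, $f$ is constant on each of the finitely many cells that its sets cut out. One evaluation per cell gives $I$.
\end{itemize}

\noindent\textbf{Result 3.} \emph{Every family $\C$ falls in exactly one row of the following table.}
\begin{center}
\begin{tabular}{lcc}
\toprule
Family & Lower bound on $\delta_N(\C)$ & Upper bound on $\delta_N(\C)$\\
\midrule
$v=\infty$ & $N^{-1/2}/4$ & $N^{-1/2}/2$\\
$v<\infty$, $s=\infty$ & $N^{-1}/22$ & $3\sqrt v\,N^{-1}$\\
$s<\infty$, $\C$ infinite & $N^{-3/2}/8$ & $2s\,N^{-3/2}$\\
$\C$ finite & $0$ & $0$ for large $N$\\
\bottomrule
\end{tabular}
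\end{center}

\section{Integration of peaks with convex isocontours}
\label{sec:convex}

Result 3 takes the worst measure. With the uniform measure, even a family of infinite VC dimension can allow a faster rate. Let $\Phi=[0,1]^d$ with $d\ge2$, and fix a positive number $a_0$ no larger than the volume of a ball of radius $1/4$. We call $f$ a \emph{convex peak} if every $A_t$ is convex and $\mu(A_t)$ takes every value in $(0,a_0]$. The second condition excludes a flat top, on which a needle could hide. Gaussians, cones and Breit--Wigner profiles of a quadratic form are examples, but $f$ need not be continuous. Below, $c$ and $c'$ are positive constants that depend only on $d$ and may change between lines.

\subsection{Brackets from convex hulls}

Draw an even number $n$ of uniform points. Let $H_t$ be the convex hull of those with $f>t$. Let $O_t$ be the set of $x\in\Phi$ such that the convex hull of $H_t\cup\{x\}$ contains no sample point with $f\le t$. Convexity gives $H_t\subset A_t\subset O_t$, and hence the brackets
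\begin{equation}
\label{eq:hull}
L(x)=\int_0^1\one_{H_t}(x)\,dt\,,\qquad U(x)=\inf\{t\in[0,1)\mid x\notin O_t\}\,,
\end{equation}
with $U=1$ if there is no such $t$. The sets change only at the $n$ observed values of $f$. Both brackets can therefore be computed at any point with $O(n^2)$ linear feasibility problems.

Fix a level, drop the index $t$, and let $a=\mu(A)>0$. We ignore the boundary of $A$, which has zero volume. For $z\in A$, the Macbeath region $B(z)=A\cap(2z-A)$ is the largest subset of $A$ symmetric about $z$. Let $\beta(z)$ be its volume.

\textbf{Points inside $A$.} By Wendel's theorem~\cite{Wendel}, the convex hull of $j\ge1$ independent uniform points of $B(z)$ misses $z$ with probability
\begin{equation}
2^{1-j}\sum_{i<d}\binom{j-1}i\le2^{1-j}\,2^{d-1}\left(\tfrac32\right)^{j-1}\le2^d\left(\tfrac34\right)^j.
\end{equation}
The last bound also holds for $j=0$. Averaging over the binomial number of sample points in $B(z)$ gives
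\begin{equation}
\label{eq:inner}
\Prob(z\notin H)\le2^d\,e^{-n\beta(z)/4}\,.
\end{equation}

\textbf{Points outside $A$.} Since $\int_A\beta\,dz=2^{-d}a^2$, some interior point has $\beta\ge2^{-d}a$. Take it as the origin. Write $x\in\Phi\setminus A$ as $x=(1+\lambda)y$, with $y\in\partial A$ and $\lambda>0$, and set
\begin{equation}
z=(1-\lambda')y\,,\qquad\lambda'=\min(\lambda,1/2)\,.
\end{equation}
Let $\varphi$ be a linear function with $\varphi(y)=1$ and $\varphi\le1$ on $A$. By symmetry about $z$, $\varphi\ge1-2\lambda'$ on $B(z)$. Let $B'$ be $B(z)$ contracted by $1/2$ about $z$. Each $b\in B'$ has $\beta(b)\ge2^{-d}\beta(z)$, because the translate of $B'$ centered at $b$ lies in $B(z)$. The set $R=\frac34x+\frac14B'$ lies in $\Phi$ and has volume $8^{-d}\beta(z)$. It is disjoint from $A$, since $\varphi\ge1+(3\lambda-2\lambda')/4>1$ on $R$.

Suppose the first half of the sample has a point in $R$, and write the first such point as $\frac34x+\frac14b$. If $b\in H$, then $x\notin O$. Applying Eq.~\eqref{eq:inner} to $b$ and to the independent second half of the sample, we get
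\begin{equation}
\label{eq:outer}
\Prob(x\in O)\le e^{-n8^{-d}\beta(z)/2}+2^de^{-n2^{-d}\beta(z)/8}\le c\,e^{-c'n\beta(z)}\,.
\end{equation}
For $\lambda<1/2$ the map $x\mapsto z$ is injective, and polar coordinates give $dx=[(1+\lambda)/(1-\lambda)]^{d-1}dz\le3^{d-1}dz$. For $\lambda\ge1/2$ we have $B(z)\supset\frac12y+\frac12B(0)$ up to boundary points, so $\beta(z)\ge4^{-d}a$. Minkowski's inequality and Eqs.~\eqref{eq:inner} and~\eqref{eq:outer} now give
\begin{equation}
\label{eq:level}
\left[\E\,\mu(O\setminus H)^2\right]^{1/2}\le\int_\Phi\Prob(x\in O\setminus H)^{1/2}dx\le c\int_Ae^{-c'n\beta(z)}dz+c\,e^{-c'na}\,.
\end{equation}

\subsection{Convergence rate and optimality}

We use the following estimates of B\'ar\'any and Larman~\cite{BaranyLarman,Barany}. In a convex body of unit volume, the set $\{\beta\le r\}$ has volume at most $c\,r^{2/(d+1)}$. In a simplex of unit volume, it has volume at most $c\,r\log^{d-1}(e+1/r)$. These references state the bounds for the smallest volume of a cap containing $z$, and show that this volume is at most $(3d)^d\beta(z)$ when $\beta(z)$ is small.

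By scaling, both bounds also hold for bodies of volume below one. The second extends to polytopes with at most $\nu$ facets, with a constant $c_\nu$ that depends on $\nu$ and $d$. Indeed, such a polytope is a union of boundedly many simplices, and $\beta$ can only grow when the body is enlarged. Writing
\begin{equation}
\int_Ae^{-c'n\beta}\,dz=\int_0^\infty e^{-r}\,\mu\{z\in A\mid\beta(z)\le r/(c'n)\}\,dr\,,
\end{equation}
we see that the first term of Eq.~\eqref{eq:level} is at most $c\,n^{-2/(d+1)}$, or $c_\nu(\log n)^{d-1}/n$ for polytopes.

For large $n$ there is a level $t_*$ with $\mu(A_{t_*})=\log n/(c'n)$. For $t\le t_*$, the second term of Eq.~\eqref{eq:level} is at most $c/n$. Moreover, Eq.~\eqref{eq:hull} gives $\{U>t\}\subset O_{\min(t,t_*)}$, so
\begin{equation}
G\le\int_0^{t_*}\mu(O_t\setminus H_t)\,dt+\mu(A_{t_*})+\mu(O_{t_*}\setminus H_{t_*})\,.
\end{equation}
One more use of Minkowski's inequality yields
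\begin{equation}
\label{eq:gapconvex}
(\E\,G^2)^{1/2}\le
\begin{cases}
c\,n^{-2/(d+1)}&\text{for every convex peak,}\\
c_\nu\,(\log n)^{d-1}/n&\text{if each $A_t$ is a polytope with at most $\nu$ facets.}
\end{cases}
\end{equation}
Equation~\eqref{eq:bracket}, with $n\approx N/2$, converts this into an error bound.

For the lower bound, measure $x$ from the center of the cube and set $f=1-2|x|$ for $|x|<1/4$. Divide $1/4\le|x|<1/2$ into $p$ shells of thickness $\eta=1/(4p)$. Set $f=(p-j+1)/(2p)$ on the $j$th shell from the inside, and $f=0$ beyond the last. The outer ball of each shell has at least $c\,\eta^{-(d-1)/2}$ disjoint caps of height $\eta/2$. Each cap lies within the shell and has volume at least $c\,\eta^{(d+1)/2}$.

Let each cap carry a switch that lowers $f$ there by $1/(2p)$. Every $A_t$ is then a ball with some caps removed, so $f$ remains a convex peak. We obtain $2N$ switches with $p$ of order $N^{2/(d+1)}$, and then $\gamma\ge c\,N^{-1-2/(d+1)}$ in Eq.~\eqref{eq:switch}.

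For polytopes, place the staircase of Sec.~\ref{sec:lower}, at half its height, on $2N$ equal slabs of the first coordinate covering $[0,1/2]$. On the other half of the cube, let $f$ equal that coordinate. All the sets $A_t$ are boxes, and $\gamma=1/(4N)^2$.

\medskip\noindent\textbf{Result 4.} \emph{For $N\ge N_0(d,a_0)$, the estimator built from Eq.~\eqref{eq:hull} is unbiased on convex peaks and satisfies}
\begin{equation}
\delta\le c\,N^{-\frac12-\frac2{d+1}}\,.
\end{equation}
\emph{No algorithm has a worst-case error of smaller order on this class. If the sets $A_t$ are polytopes with at most $\nu$ facets, the same estimator has $\delta\le c_\nu N^{-3/2}(\log N)^{d-1}$, without knowing $\nu$. For $\nu\ge2d$ this is optimal up to the logarithms.}

\medskip
For every $d\ge2$, the first rate is faster than $N^{-1/2-1/d}$, the optimal rate for Lipschitz integrands~\cite{Bakhvalov,Leluc}. In the second, the power of $N$ does not depend on the dimension.

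\section{Generation of unweighted events}
\label{sec:events}

In Refs.~\cite{Ban,Danziger} the true weight is computed for every accepted event, so $N_{\rm ev}$ events cost at least $N_{\rm ev}$ evaluations. Brackets remove this requirement through the classical squeeze technique~\cite{Marsaglia}, which Gilks and Wild made adaptive for log-concave densities in one dimension~\cite{Gilks}. Assume $I>0$, and that $f$ was rescaled without a shift. After building $L$ and $U$ from $n$ points, repeat the following:
\begin{enumerate}
\item Draw $x$ from $\mu$ and $u$ uniformly from $(0,1)$.
\item Accept $x$ if $u<L(x)$, and reject it if $u\ge U(x)$.
\item Otherwise evaluate $f(x)$, and accept if $u<f(x)$.
\end{enumerate}

Every decision coincides with that of ordinary acceptance/rejection. The events are therefore independent, with density exactly $f/I$. On average $N_{\rm ev}/I$ trials are needed, and each calls $f$ with probability $G$. By Wald's identity, the expected number of evaluations is
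\begin{equation}
n+\frac{N_{\rm ev}}I\,\E\,G\,.
\end{equation}
We balance the two terms using Eqs.~\eqref{eq:gapstar} and~\eqref{eq:gapconvex}, which requires knowing $I$ only up to a constant factor. For finite star number and for convex peaks, respectively, the total cost is
\begin{equation}
O\!\left(\sqrt{sN_{\rm ev}/I}\right)\qquad\text{and}\qquad O\!\left((N_{\rm ev}/I)^{\frac{d+1}{d+3}}\right).
\end{equation}
In both cases the number of evaluations per event tends to zero. We do not claim that these two exponents are optimal. Unlike the integral estimate, the events have no safeguard if the assumption on the isocontours fails.

\section{Conclusions}
\label{sec:conclusion}

We have shown that learned isocontours can improve the convergence rate of Monte Carlo integration, with the cost of training included. Using the multilabel output as a control variate turns the variance bound into an average over levels, so the levels can be refined without further evaluations. For arbitrary bounded integrands the method is asymptotically at least as accurate as the best LeStrat-Net of a given architecture. For representable isocontours it reaches the optimal rate $N^{-1}$. Sampling between brackets gives $N^{-3/2}$ for every measure precisely when the star number is finite, and gives the optimal rate for convex peaks.

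These guarantees count evaluations of the integrand and are not bounds on running time. Estimating volumes by sampling still takes of order $\delta^{-2}$ evaluations of the classifier or of the brackets. Result~1 assumes that the loss is minimized, although Eq.~\eqref{eq:anytraining} does not. The rules behind Eqs.~\eqref{eq:vc} and~\eqref{eq:star} can be expensive to compute for a general family. The brackets of Sec.~\ref{sec:convex} need only linear programming, but our constants grow quickly with $d$. We have made no numerical tests, and the sample size at which the faster rates pay off for a given scattering process remains to be measured.

\end{document}
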